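\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\la{\lambda/\alpha}
\def\ep{\varepsilon}
\def\S{\mathcal{S}}
\def\sign{\operatorname{sign}}
\def\odd{\operatorname{odd}}

\begin{document}

\title{Generic nonvanishing of sign-imbalance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruskey asked which Young diagrams are sign-balanced. A shape with no
domino tableau is sign-balanced for a trivial reason. We prove that for
shapes with $n$ cells and $o(n^{1/5})$ rows this is almost always the
only reason, and that the same is true for skew shapes. When the number
of rows is fixed we find the typical size of the sign-imbalance. With no
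restriction on the number of rows, we prove that the number of partitions
of $n$ which are not sign-balanced is $e^{\Theta(\sqrt n)}$.
\end{abstract}

\maketitle

\section{Introduction}

The sign-imbalance $I_\lambda$ of a partition $\lambda$ is the number of
standard Young tableaux (SYTs) of shape $\lambda$ whose reading word is an
even permutation, minus the number whose reading word is odd. If
$I_\lambda=0$ then $\lambda$ is called \emph{sign-balanced}. In 1992,
Ruskey \cite[\S5, item 5]{Ruskey} asked which partitions are
sign-balanced. The question also arises in real algebraic geometry, where
$|I_\lambda|$ is the degree of a real Wronski map, and so a lower bound
for the number of its real preimages \cite{EG,SS}.

There is one obvious reason for $I_\lambda$ to vanish. All SYTs other than
the domino tableaux cancel in pairs, so $I_\lambda=0$ if the $2$-core of
$\lambda$ has more than one cell. We call the remaining shapes
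\emph{tileable}. Ruskey's question is really about them.

White \cite{White} answered it for rectangles and some shapes close to
rectangles. He proved that an $r\times s$ rectangle with $r,s>1$ is
sign-balanced if and only if $r\equiv s\pmod 2$. Stanley \cite{Stanley}
found further sign-balanced shapes, such as
$(2\mu_1,2\mu_1,2\mu_2,2\mu_2,\ldots)$. He also recorded a conjecture of
Eremenko and Gabrielov which expresses $I_\lambda$ in terms of shifted
tableaux, and verified it for three rows.

Much of the later work concerns sums over shapes. Lam \cite{Lam},
Reifegerste \cite{Reifegerste} and Sj\"ostrand \cite{Sjostrand} proved
Stanley's identities for weighted sums of $I_\lambda$ and $I_\lambda^2$,
and Kim \cite{Kim} extended these to skew shapes. Fu and Ting \cite{FT}
evaluated sums over shapes with at most three rows. Such identities say
little about individual terms. The standard test for $I_\lambda\neq0$ is
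that the number $f^\lambda$ of SYTs be odd, and by Macdonald's count
\cite{Mac71} only $e^{O(\log^2n)}$ partitions of $n$ pass it.

In this paper we answer Ruskey's question for almost all shapes with not
too many rows. Among the tileable partitions of $n$ with at most $k$ rows,
where $k\ge3$, we show that
\begin{equation}\label{eq:one}
\Pr(I_\lambda=0)\le \frac{10k^5}{n}.
\end{equation}
For fixed $k$, a typical such partition satisfies
\begin{equation}\label{eq:two}
|I_\lambda|\asymp n^{-(k-1)/4}\sqrt{f^\lambda}.
\end{equation}
Both statements are proved for skew shapes (Theorems \ref{thm:generic} and
\ref{thm:size}). With no condition on the number of rows, we show in
Theorem~\ref{thm:many} that for all large $n$,
\begin{equation}\label{eq:three}
\#\{\lambda\vdash n: I_\lambda\ne0\}\ge 2^{\sqrt n/500}.
\end{equation}
There are $e^{O(\sqrt n)}$ partitions of $n$, so this is best possible up
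to the constant in the exponent. We do not prove that almost all tileable
partitions of $n$ have $I_\lambda\neq0$ when the number of rows is
unrestricted. That problem remains open.

Our main tool is a coefficient formula in anticommuting variables, which
gives an expression of the kind predicted by Eremenko and Gabrielov. It
uses the odd symmetric polynomials of Ellis, Khovanov and Lauda
\cite{EKL}, whose connection with sign-imbalance was noted in \cite{EK}.
Its Yang--Baxter factors are similar to those of Nazarov \cite{Nazarov}.
The formula makes the sign-balanced shapes the zeros of a polynomial, and
reduction modulo $2$ shows that this polynomial is not zero. For
Eq.~\eqref{eq:three} we also use the $q$-deformed Fock space and a
$q$-analogue of the Frankl--Pach bound for null designs \cite{FP}.

Section~\ref{pre} collects definitions and two standard lemmas. In
Section~\ref{formula} we prove the coefficient formula.
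Section~\ref{few} contains the proofs of Eq.~\eqref{eq:one} and
Eq.~\eqref{eq:two}, and Section~\ref{many} the proof of
Eq.~\eqref{eq:three}.

\section{Preliminaries}\label{pre}

\subsection{Signs and domino tableaux}
A partition with at most $k$ parts is regarded as a vector in $\Z^k$. We
write $\mathbf e_1,\ldots,\mathbf e_k$ for the unit vectors and put
$\rho=(k-1,\ldots,1,0)$. For $\beta\in\Z^k$ let $|\beta|=\sum\beta_i$.

A SYT $T$ of shape $\la$ builds $\lambda$ from $\alpha$ one cell at a
time. Give the step from $\nu$ to $\nu+\mathbf e_i$ the sign
$(-1)^{\nu_{i+1}+\cdots+\nu_k}$, and let $\sign(T)$ be the product of
these signs. This is the convention of \cite{Kim}. For $\alpha=\emptyset$
it is the sign of the reading word. Let $I_{\la}=\sum_T\sign(T)$, with
$I_{\la}=0$ if $\alpha\not\subset\lambda$. Removing the last cell gives
\begin{equation}\label{eq:rec}
I_{\la}=\sum_i(-1)^{\lambda_{i+1}+\cdots+\lambda_k}
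I_{(\lambda-\mathbf e_i)/\alpha}\qquad(|\lambda|>|\alpha|),
\end{equation}
where the sum is over those $i$ for which $\lambda-\mathbf e_i$ is a
partition.

A \emph{standard domino tableau} (SDT) is a SYT of even size in which
$2i-1$ and $2i$ occupy adjacent cells for every $i$. Let $ov(D)$ and
$ev(D)$ count the vertical dominoes of a SDT $D$ in odd and in even
columns. The difference $ov(D)-ev(D)$ depends only on the shape of $D$,
and if $\la$ has even size then
\begin{equation}\label{eq:dom}
I_{\la}=\sum_{D}(-1)^{ev(D)},
\end{equation}
summed over the SDTs of shape $\la$; see \cite{White} and
\cite[Sections 2 and 4]{Kim}.

Throughout we write the size of $\la$ as $n=2m+\tau$ with
$\tau\in\{0,1\}$. We call $\la$ \emph{tileable} if there is a partition
$\nu$ with $\alpha\subset\nu\subset\lambda$ and $|\nu/\alpha|=\tau$ such
that $\lambda/\nu$ has a SDT. By Eq.~\eqref{eq:dom}, applied after
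removing the first cell if $n$ is odd, a shape which is not tileable is
sign-balanced.

For $\beta\in\Z^k$, let $\odd(\beta)$ be the number of odd entries of
$\beta+\rho$. Adding a horizontal domino to a partition $\beta$ preserves
the parities of these entries. Adding a vertical domino exchanges two of
the parities. Hence $\odd(\lambda)=\odd(\nu)$ in the definition above.

\subsection{Two standard lemmas}
For commuting variables $y_1,\ldots,y_k$, put
$$p=y_1+\cdots+y_k,\qquad Z_{ij}=\frac{y_i-y_j}{y_i+y_j},\qquad
Z=\prod_{i<j}Z_{ij}.$$
For $i<j$ we always expand $Z_{ij}$ in powers of $y_j/y_i$. The first
lemma is essentially Schur's formula for the number of shifted tableaux.

\begin{lem}\label{lem:schur}
If $b\in\Z^k$ has positive entries and $|b|=M$, then $[y^b]\,p^MZ$ equals
$$g(b):=\frac{M!}{b_1!\cdots b_k!}\prod_{i<j}\frac{b_i-b_j}{b_i+b_j}.$$
\end{lem}
\begin{proof}
For $r>0$ and $s\ge0$, the binomial theorem gives
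$$[y_i^ry_j^s]\,e^{y_i+y_j}Z_{ij}=\frac{1}{r!\,s!}\cdot\frac{r-s}{r+s}.$$
If $k$ is even then $Z=\operatorname{Pf}(Z_{ij})$ by Schur's Pfaffian
identity \cite[III.8]{Mac95}. Therefore
$$[y^b]\,e^pZ=\frac1{b_1!\cdots b_k!}
\operatorname{Pf}\left(\frac{b_i-b_j}{b_i+b_j}\right),$$
and we apply Schur's identity again. If $k$ is odd, add a variable
$y_{k+1}$ and take $b_{k+1}=0$.
\end{proof}

The second is the Schwartz--Zippel lemma \cite{Schwartz}, for a set which
need not be a box.

\begin{lem}\label{lem:sz}
Let $X\subset\Z^r$ be finite. Suppose that for each coordinate axis, at
most $H$ lines parallel to that axis meet $X$. Then a nonzero polynomial
$P$ of degree at most $D$ has at most $DH$ zeros in $X$.
\end{lem}
\begin{proof}
Put $P_1=P$. Let $D_j$ be the degree of $P_j$ in the $j$-th variable and
let $P_{j+1}$ be its leading coefficient in that variable. Then
$\sum D_j\le D$ and $P_{r+1}$ is a nonzero constant. At each zero of $P$
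there is a $j$ with $P_j=0$ and $P_{j+1}\ne0$. A line parallel to the
$j$-th axis contains at most $D_j$ such points.
\end{proof}

\section{A coefficient formula}\label{formula}

\subsection{Anticommuting variables}
Let $x_1,\ldots,x_k$ be invertible variables with $x_ix_j=-x_jx_i$ for
$i\ne j$. The monomials $x^\beta=x_1^{\beta_1}\cdots x_k^{\beta_k}$,
$\beta\in\Z^k$, form a basis of the ring they generate over $\Z$. Let $C$
be the set of nonnegative integer combinations of the vectors
$\mathbf e_{i+1}-\mathbf e_i$. We allow infinite sums whose exponents lie
in finitely many translates of $C$. Products of such sums are well
defined.

The elements $y_i=x_i^2$ are central, and $U=x_1+\cdots+x_k$ satisfies
$U^2=p$. Define
$$R_{ij}=1+(-1)^{j-i-1}x_i^{-1}x_j,\qquad
R=R_{12}\,(R_{13}R_{23})\cdots(R_{1k}R_{2k}\cdots R_{k-1,k}).$$

For the rest of this subsection fix $i<k$ and write $u=x_i$, $v=x_{i+1}$
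and $c=u^{-1}v$. Let $\S_i$ be the subring generated by $u+v$, $uv$,
$(y_iy_{i+1})^{-1}$ and the $x_l^{\pm1}$ with $l\ne i,i+1$. We have
$$(u+v)^2=y_i+y_{i+1},\qquad (uv)^2=-y_iy_{i+1},$$
$$uv(u+v)=-(u+v)uv=y_{i+1}u-y_iv.$$
Thus $\S_i$ is spanned by products $fhw$, where $f$ is a symmetric Laurent
polynomial in $y_i,y_{i+1}$, the factor $h$ is one of $1$, $uv$, $u+v$,
$(u+v)uv$, and $w$ is a monomial in the other variables.

\begin{lem}\label{lem:yb}
We have $R\in(1+c)\S_i$.
\end{lem}
\begin{proof}
Call $R_{1j}\cdots R_{j-1,j}$ the $j$-th block of $R$. We use the fact
that elements of even degree in disjoint sets of variables commute. In
particular the blocks with $j<i$ lie in $\S_i$ and commute with $c$.

For $l<i$ put $a_l=(-1)^{i-l-1}x_l^{-1}u$ and $b_l=(-1)^{i-l-1}x_l^{-1}v$.
The product of the blocks $i$ and $i+1$ is
$$\Big(\prod_{l<i}(1+a_l)(1-b_l)\Big)(1+c).$$
We have $a_lc=b_l=-ca_l$ and $b_lc=-cb_l$. Moreover $a_lb_l=-y_l^{-1}uv$
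commutes with $c$. Expanding both sides, we get
$$(1+a_l)(1-b_l)(1+c)=(1+c)(1+a_l+b_l-a_lb_l).$$
The last factor lies in $\S_i$. So the product of these two blocks lies in
$(1+c)\S_i$.

In a block with $j>i+1$, the only factors involving $u$ or $v$ are the
adjacent factors $R_{ij}$ and $R_{i+1,j}$. Their product is
$$1\pm(u^{-1}-v^{-1})x_j+u^{-1}v^{-1}y_j
=1+\frac{\pm uv(u+v)x_j+uv\,y_j}{y_iy_{i+1}},$$
which lies in $\S_i$.
\end{proof}

\begin{lem}\label{lem:wall}
If $S\in\S_i$ and $\beta_{i+1}=\beta_i+1$, then $[x^\beta]\,ZRS=0$.
\end{lem}
\begin{proof}
In the product of the factors of $Z$ other than $Z_{i,i+1}$, the
coefficient of each monomial in the other variables is a symmetric Laurent
polynomial in $y_i,y_{i+1}$. By Lemma~\ref{lem:yb} it is therefore enough
to consider $Z_{i,i+1}(1+c)fh$, with $f$ and $h$ as above.

If $h$ is $1$ or $uv$, all terms have even total degree in $u$ and $v$, so
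there is nothing to prove. Since $(1+c)(u+v)=u^{-1}(y_i+y_{i+1})$, the
other two choices of $h$ give $u^{-1}F$ and $vF$, where
$F=(y_i-y_{i+1})f$. In both cases the terms with $\beta_{i+1}=\beta_i+1$
come from the coefficients of $y_i^ry_{i+1}^r$ in $F$. These vanish
because $F$ is antisymmetric.
\end{proof}

\subsection{The formula}
The odd elementary polynomials
$$e_r=\sum_{j_1<\cdots<j_r}x_{j_1}\cdots x_{j_r}$$
belong to every $\S_i$. For a partition $\mu$ with at most $k$ parts, let
$e_{\mu'}=e_{\mu_1'}e_{\mu_2'}\cdots$, where $\mu'$ is the conjugate
partition. All exponents of $ZRe_{\mu'}$ lie in $\mu+C$, and the
coefficient of $x^\mu$ is $\pm1$.

Let $\alpha$ be a partition with at most $k$ parts. By triangularity there
is an integer combination $S_\alpha$ of the $e_{\mu'}$, with
$\mu\le\alpha$ in dominance order, such that
\begin{equation}\label{eq:init}
[x^\nu]\,ZRS_\alpha=\begin{cases}1&\text{if }\nu=\alpha,\\
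0&\text{otherwise,}\end{cases}
\end{equation}
for all partitions $\nu$ with at most $k$ parts. Each variable has degree
at most $\alpha_1$ in $S_\alpha$, and $S_\emptyset=1$.

\begin{prop}\label{prop:formula}
If $\lambda$ has at most $k$ parts and $|\lambda|=|\alpha|+n$, then
$$I_{\la}=[x^\lambda]\,ZRS_\alpha U^n.$$
\end{prop}
\begin{proof}
The case $n=0$ is Eq.~\eqref{eq:init}. For $n>0$ let
$G=ZRS_\alpha U^{n-1}$. Then
$$[x^\lambda]\,GU=\sum_{i=1}^k(-1)^{\lambda_{i+1}+\cdots+\lambda_k}
[x^{\lambda-\mathbf e_i}]\,G.$$
Suppose that $\lambda-\mathbf e_i$ is not a partition. If $i<k$ then
$\lambda_i=\lambda_{i+1}$, and the $i$-th term vanishes by
Lemma~\ref{lem:wall}. If $i=k$ then $\lambda_k=0$, and the term vanishes
because $G$ has no negative powers of $x_k$. What remains is the
recurrence \eqref{eq:rec}.
\end{proof}

We now separate the terms according to the parities of their exponents.
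Write
$$RS_\alpha U^\tau=\sum_{\ep\in\{0,1\}^k}x^\ep\,W_\ep(y_1,\ldots,y_k).$$
Each $W_\ep$ is a homogeneous Laurent polynomial, which depends on
$\alpha$ and $\tau$ but not on $m$. If $\lambda=2a+\ep$ with $a\in\Z^k$,
then Proposition~\ref{prop:formula} says that
\begin{equation}\label{eq:W}
I_{\la}=[y^a]\,p^mZW_\ep.
\end{equation}

\begin{example}\label{ex}
Let $k=3$ and $\alpha=\emptyset$. Then
$$R=\Big(1-\frac{y_3}{y_1}\Big)+x_1^{-1}x_2\Big(1+\frac{y_3}{y_2}\Big)
+x_2^{-1}x_3\Big(1+\frac{y_2}{y_1}\Big).$$
Hence $W_{(0,0,0)}=1-y_3/y_1$ for $\tau=0$, and $W_{(1,0,0)}=1+y_2/y_1$
for $\tau=1$. By Lemma~\ref{lem:schur}, these agree with the first two
formulas of Eremenko and Gabrielov listed in \cite[Section 3]{Stanley}.
\end{example}

\subsection{Reduction modulo two}
Call $\ep\in\{0,1\}^k$ \emph{admissible} if $\odd(\ep)=\odd(\nu)$ for some
partition $\nu\supset\alpha$ with at most $k$ parts and
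$|\nu/\alpha|=\tau$. We saw in Section~\ref{pre} that if $\la$ is
tileable, then $\lambda$ is congruent modulo $2$ to an admissible vector.

\begin{prop}\label{prop:nonzero}
If $\ep$ is admissible then $W_\ep\ne0$.
\end{prop}
\begin{proof}
Modulo $2$ the variables commute, $Z$ becomes $1$, and $S_\alpha$ becomes
a symmetric polynomial. Let $A_\beta=\det(x_i^{\beta_j})$. Then
$R\equiv x^{-\rho}A_\rho$, and Eq.~\eqref{eq:init} gives
$A_\rho S_\alpha\equiv A_{\alpha+\rho}$. By Pieri's rule,
$$RS_\alpha U^\tau\equiv x^{-\rho}\sum_\nu A_{\nu+\rho}\pmod 2,$$
where $\nu$ runs over the partitions in the definition of admissibility.
No monomial occurs twice on the right. If $\odd(\ep)=\odd(\nu)$, then some
rearrangement of $\nu+\rho$ is congruent to $\ep+\rho$. It gives a term of
$W_\ep$ with an odd coefficient.
\end{proof}

\section{Shapes with few rows}\label{few}

\subsection{A polynomial which detects sign-balance}
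We will apply the next lemma on a hyperplane $|a|=\text{constant}$, so it
matters that the polynomial stays nonzero there.

\begin{lem}\label{lem:poly}
Let $k\ge3$, $h\ge1$ and $M\ge0$. Let $W(y_1,\ldots,y_k)$ be a nonzero
homogeneous Laurent polynomial in which all exponents have absolute value
at most $h$. Then there is a polynomial $P(a_1,\ldots,a_k)$ such that
\begin{enumerate}
\item $\deg P\le 2kh+\binom k2(4h+1)$,
\item $P$ is not identically zero on any hyperplane $|a|=\text{constant}$,
\item if $a\in\Z^k$, $|a|=M+\deg W$ and $a_i>h$ for all $i$, then
$[y^a]\,p^MZW=0$ if and only if $P(a)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
If $p$ divides $W$, replace $(W,M)$ by $(W/p,M+1)$. This keeps the
smallest exponent of each variable and lowers the largest. So we may assume
that $p$ does not divide $W=\sum_\gamma c_\gamma y^\gamma$.

For $a$ as in (3), Lemma~\ref{lem:schur} gives
\begin{equation}\label{eq:g}
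[y^a]\,p^MZW=\sum_\gamma c_\gamma\,g(a-\gamma).
\end{equation}
Multiply this by the positive number
$$\frac1{M!}\prod_i(a_i+h)!\prod_{i<j}\ \prod_{s=-2h}^{2h}(a_i+a_j+s).$$
The result is the value of the polynomial
$$P(a)=\sum_\gamma c_\gamma\prod_i(a_i+h)_{h+\gamma_i}
\prod_{i<j}\Big((a_i-a_j-\gamma_i+\gamma_j)
\prod_{\substack{|s|\le2h\\ s\ne-\gamma_i-\gamma_j}}(a_i+a_j+s)\Big),$$
where $(z)_r=z(z-1)\cdots(z-r+1)$. This proves (1) and (3).

Since $W$ is homogeneous, the part of $P$ of highest degree is
$$W(a)\prod_ia_i^h\prod_{i<j}(a_i-a_j)(a_i+a_j)^{4h}.$$
As $k\ge3$, it is not divisible by $a_1+\cdots+a_k$. This proves (2).
\end{proof}

\subsection{Counting the sign-balanced shapes}

\begin{thm}\label{thm:generic}
Let $k\ge3$ and let $\alpha$ be a partition contained in the $k\times k$
square. Among the tileable shapes $\la$ of size $n$ such that $\lambda$
has at most $k$ parts, the proportion which are sign-balanced is at most
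$10k^5/n$.
\end{thm}
\begin{proof}
We may assume that $n\ge k^5$. Fix an admissible $\ep$. Let $X_\ep$ be the
set of all partitions $\lambda=2a+\ep$ of $|\alpha|+n$ with at most $k$
parts. Every tileable shape comes from one of these sets, and every shape
with $I_{\la}\ne0$ is tileable. So it suffices to show that $I_{\la}=0$
for at most a proportion $10k^5/n$ of $X_\ep$.

Put $\lambda_{k+1}=0$ and write $\lambda_j-\lambda_{j+1}=2d_j+\eta_j$ with
$\eta_j\in\{0,1\}$. The $\eta_j$ depend only on $\ep$. The condition on
the size is $\sum_jjd_j=L$, where
$$L=\frac12\Big(|\alpha|+n-\sum_jj\eta_j\Big)\ge\frac{n-k^2}2\ge0.48\,n.$$
Here $L$ is an integer, because $|\ep|\equiv|\alpha|+n\pmod2$ for
admissible $\ep$. We can therefore identify $X_\ep$ with
$$\{(d_2,\ldots,d_k)\in\Z_{\ge0}^{k-1}: 2d_2+\cdots+kd_k\le L\}.$$
The $d_2,\ldots,d_k$ are affine coordinates on the hyperplane
$|a|=\text{constant}$ which contains $X_\ep$.

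Comparing lattice points with volumes, we get
$$|X_\ep|\ge\frac{L^{k-1}}{(k-1)!\,k!},\qquad
\#\{d\in X_\ep:d_j=0\}\le\frac{j\,(L+k^2)^{k-2}}{(k-2)!\,k!}.$$
The second quantity is the number of lines parallel to the $d_j$-axis
which meet $X_\ep$. Since $k^3/L<1/4$, it is at most
$$\frac{k^2}{L}\,e^{k^3/L}\,|X_\ep|\le\frac{3k^2}{n}|X_\ep|=:H.$$

The exponents of each $x_i$ in $RS_\alpha U^\tau$ lie between $-k+1$ and
$2k$. Hence all exponents of $W_\ep$ have absolute value at most $k$. By
Proposition~\ref{prop:nonzero} we can apply Lemma~\ref{lem:poly} to
Eq.~\eqref{eq:W} with $h=k$. We obtain a nonzero polynomial in
$d_2,\ldots,d_k$, of degree at most $3k^3$, which vanishes at every point
of $X_\ep$ with $I_{\la}=0$ and $a_k>k$. By Lemma~\ref{lem:sz} there are
at most $3k^3H$ such points. Since $a_k=d_k$, at most $(k+1)H$ points have
$a_k\le k$. Finally,
\[
(3k^3+k+1)H\le\frac{10k^5}{n}|X_\ep|.\qedhere
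\]
\end{proof}

\subsection{The typical size}
Let $f^{\la}$ be the number of SYTs of shape $\la$.

\begin{thm}\label{thm:size}
Fix $k\ge3$, a partition $\alpha$ contained in the $k\times k$ square, and
$\eta>0$. Let $\lambda=2a+\ep$ have at most $k$ parts, with
$|\lambda|=|\alpha|+n$, and put $t=a/|a|$.
\begin{enumerate}
\item Uniformly for $t_k\ge\eta$,
$$I_{\la}=\frac{|a|!}{a_1!\cdots a_k!}
\Big(W_\ep(t)\prod_{i<j}\frac{t_i-t_j}{t_i+t_j}+O(1/n)\Big).$$
\item There is $c>0$ such that, for large $n$, all but a proportion $\eta$
of the tileable shapes $\la$ satisfy
$$c\le\frac{n^{(k-1)/4}\,|I_{\la}|}{\sqrt{f^{\la}}}\le\frac1c.$$
\end{enumerate}
\end{thm}
\begin{proof}
For a fixed vector $\gamma$ and $t_k\ge\eta$ we have
$$g(a-\gamma)=\frac{|a|!}{a_1!\cdots a_k!}
\Big(t^\gamma\prod_{i<j}\frac{t_i-t_j}{t_i+t_j}+O(1/n)\Big).$$
So (1) follows from Eq.~\eqref{eq:W} and Lemma~\ref{lem:schur}. In the
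same way, Aitken's determinant
$f^{\la}=n!\det\big(1/(\lambda_i-\alpha_j-i+j)!\big)$ gives
$$f^{\la}=\frac{|\lambda|!}{\lambda_1!\cdots\lambda_k!}
\big(t^{-\rho}A_{\alpha+\rho}(t)+O(1/n)\big).$$

Let $\Omega=\{t:t_1>\cdots>t_k>0,\ \sum t_i=1\}$. For admissible $\ep$,
the points $t$ coming from $X_\ep$ become equidistributed in $\Omega$ as
$n\to\infty$ with fixed parity. By Theorem~\ref{thm:generic}, a proportion
$1-O(1/n)$ of them come from tileable shapes. The alternant
$A_{\alpha+\rho}$ is positive on $\Omega$. Since $W_\ep$ is homogeneous
and nonzero, its zeros in $\Omega$ have measure zero.

So for large $n$, all but a proportion $\eta$ of the tileable shapes have
$t$ in a fixed compact subset of $\Omega$ on which $W_\ep\ne0$. There the
factors in parentheses are bounded away from $0$ and $\infty$. By
Stirling's formula,
$$\Big(\frac{|a|!}{a_1!\cdots a_k!}\Big)^2\asymp
n^{-(k-1)/2}\,\frac{|\lambda|!}{\lambda_1!\cdots\lambda_k!},$$
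and (2) follows.
\end{proof}

\begin{remark}
The function $W_\ep$ can change sign inside $\Omega$. For $k=4$ and
$\alpha=\emptyset$,
$$W_{(0,0,0,0)}=1-\frac{y_3}{y_1}-\frac{y_4}{y_2}-\frac{2y_4}{y_1}
-\frac{y_3y_4}{y_1y_2}.$$
This is close to $1$ when the rows have very different lengths and close
to $-4$ when they are nearly equal. So the parities of the rows do not
determine the sign of $I_\lambda$, even when the rows are far apart.
\end{remark}

\section{Shapes with arbitrarily many rows}\label{many}

In this section $\alpha=\emptyset$. We call $\lambda$ \emph{unbalanced} if
$I_\lambda\ne0$. A \emph{corner} is a removable cell.

\begin{thm}\label{thm:many}
For all sufficiently large $n$, at least $2^{\sqrt n/500}$ partitions of
$n$ are unbalanced.
\end{thm}

We first find one unbalanced partition of $n$ with many corners. Then we
show that it forces the existence of exponentially many others.

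\subsection{An unbalanced shape with many corners}

\begin{lem}\label{lem:corners}
For every real $N\ge2$ there is an unbalanced partition of even size at
most $N$ with at least $(\sqrt N-1)/22$ corners.
\end{lem}
\begin{proof}
Let $r$ be the largest number of corners of an unbalanced partition of
even size at most $N$. Every removable domino contains a corner, and a
corner lies in at most two of them. By Eq.~\eqref{eq:dom} and induction,
$|I_\lambda|\le(2r)^{|\lambda|/2}$ for all $\lambda$ of even size at most
$N$.

Let $s$ be the largest integer with $s(s+1)\le N$, and put $M=s(s+1)/2$.
White \cite{White} proved that for the $s\times(s+1)$ rectangle,
$|I_\lambda|$ is the number of shifted standard tableaux of shape
$(s,s-1,\ldots,1)$. The hook lengths of this shifted shape are less than
$2s$, so by the hook length formula
$$|I_\lambda|\ge\frac{M!}{(2s)^M}\ge\Big(\frac{s+1}{4e}\Big)^M.$$
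Hence $2r\ge(s+1)/11\ge(\sqrt N-1)/11$.
\end{proof}

Lemma~\ref{lem:corners} does not control the size of the partition. We
correct the size by adding three rows.

\begin{lem}\label{lem:extend}
Let $\mu$ be an unbalanced partition of even size at most $n/100$, where
$n\ge4000$. Then there is an unbalanced partition of $n$ of the form
$(\lambda_1,\lambda_2,\lambda_3,\mu_1,\mu_2,\ldots)$.
\end{lem}
\begin{proof}
Let $|\mu|=2J$ and let $k-3$ be the number of parts of $\mu$. We look for
$$\lambda=(2a_1+\tau,\,2a_2,\,2a_3,\,\mu_1,\mu_2,\ldots),\qquad
a_1+a_2+a_3=m-J.$$
Let $p',U',Z',R'$ be the analogues of $p,U,Z,R$ in the variables
$x_1,x_2,x_3$, and let $p'',Z'',R''$ be the analogues in
$x_4,\ldots,x_k$. Write $Z=Z'Z''Z^\times$. By
Proposition~\ref{prop:formula},
$$I_\lambda=\sum_j\binom mj[x^\lambda]\ (p')^{m-j}Z'\cdot
\big((p'')^jZ''Z^\times RU^\tau\big).$$
Let $x_1^\tau H_j(y_1,y_2,y_3)\,x_4^{\mu_1}\cdots x_k^{\mu_{k-3}}$ be the
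sum of all terms of that form in the last factor.

Grade the terms by their total degree in $x_4,\ldots,x_k$. All terms of
$Z''$, $Z^\times$, $R$ and $U$ have nonnegative degree, so $H_j=0$ for
$j>J$. The factors which mix the two sets of variables can contribute
degree at most $2J$. Hence $H_j$ is a Laurent polynomial with all
exponents between $-J-1$ and $1$. Therefore
$$I_\lambda=[y_1^{a_1}y_2^{a_2}y_3^{a_3}]\,(p')^{m-J}Z'W,\qquad
W=\sum_{j=0}^J\binom mj(p')^{J-j}H_j.$$
Here $W$ is homogeneous of degree $0$, and its exponents have absolute
value at most $h=J+1$.

Only the degree zero part of $Z''Z^\times RU^\tau$ contributes to $H_J$.
This part is $R'(U')^\tau\cdot Z''R''$. By Proposition~\ref{prop:formula}
for $\mu$ and by Example~\ref{ex},
$$H_J=I_\mu\cdot\begin{cases}1-y_3/y_1&\text{if }\tau=0,\\
1+y_2/y_1&\text{if }\tau=1.\end{cases}$$
This is not divisible by $p'$, while all other summands of $W$ are. Hence
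$W\ne0$.

Apply Lemma~\ref{lem:poly} in three variables and eliminate $a_1$. We get
a nonzero polynomial in $a_2,a_3$ of degree at most $D=18h+3$. It is
nonzero at some integer point of the grid
$$h<a_3\le h+D+1<a_2\le h+2D+2.$$
At this point $2a_3>\mu_1$. Also $a_1\ge a_2$, because the hypotheses give
$m-J\ge93J+113=3h+5D+5$. So $\lambda$ is a partition and $I_\lambda\ne0$.
\end{proof}

\subsection{Fock space}
Let $q$ be an indeterminate and consider the $\mathbb Q(q)$-vector space
whose basis is the set of all partitions. The \emph{color} of the cell
$(r,s)$ is $s-r$ modulo $2$. For $i\in\{0,1\}$ define
$$E_i\lambda=\sum_cq^{N(\lambda,c)}(\lambda\setminus c).$$
The sum is over the corners $c$ of color $i$. The exponent $N(\lambda,c)$
is the number of corners of color $i$ to the left of $c$, minus the number
of addable cells of color $i$ to the left of $c$. Define also
$$B\mu=\sum_{\lambda/\mu\text{ a horizontal domino}}\lambda
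\;-\;q^{-1}\sum_{\lambda/\mu\text{ a vertical domino}}\lambda.$$
Kashiwara, Miwa and Stern \cite{KMS} constructed a Heisenberg action which
commutes with the $E_i$. Lascoux, Leclerc and Thibon \cite{LLT,LT}
described it in terms of ribbons. We need the following special case.

\begin{thm}[\cite{KMS,LLT,LT}]\label{thm:kms}
The operator $B$ commutes with $E_0$ and $E_1$.
\end{thm}

Fix a color $i$ and a partition $\lambda$. Number from left to right, as
$1,\ldots,d$, the cells of color $i$ which are addable or removable. They
can be added and removed independently, and doing so creates no new such
cells. The partitions obtained in this way correspond to the subsets $S$
of $\{1,\ldots,d\}$, where $S$ is the set of cells present. We call this
set of partitions the \emph{$i$-cube} of $\lambda$. The $i$-cubes are the
classes of an equivalence relation, and $E_i$ preserves the span of each.
On a cube, define
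$$E^{(j)}S=\sum_{\substack{T\subset S\\ |S\setminus T|=j}}q^{N(S,T)}\,T,$$
where
$$N(S,T)=\sum_{c\in S\setminus T}
\big(\#\{b\in T:b<c\}-\#\{b\notin S:b<c\}\big).$$
Summing over the orders in which $j$ cells can be removed gives
$E_i^j=[j]!\,E^{(j)}$, where $[j]!$ is the product of
$(q^l-q^{-l})/(q-q^{-1})$ over $1\le l\le j$. The operator $E^{(j)}$ makes
sense for every nonzero complex value of $q$.

For $q=1$ the next lemma is the bound of Frankl and Pach \cite{FP}.

\begin{lem}\label{lem:fp}
Let $q$ be a nonzero complex number and let $t\ge0$. Let $\phi$ be a
nonzero linear combination of $r$-subsets of $\{1,\ldots,d\}$ such that
$E^{(j)}\phi=0$ for all $j>t$. Then $\phi$ has at least $2^{r-t}$ nonzero
coefficients.
\end{lem}
\begin{proof}
We use induction on $d$. The case $r\le t$, which includes $d=0$, is
trivial. Let $\phi_0$ be the part of $\phi$ on sets not containing $1$.
Let $\phi_1$ be the other part, with $1$ deleted from each set. Regard
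both as combinations of subsets of $\{2,\ldots,d\}$. The hypothesis says
that
$$E^{(j)}\phi_1=0,\qquad q^{-j}E^{(j)}\phi_0+E^{(j-1)}\phi_1=0
\qquad(j>t).$$
If $\phi_1=0$, apply the induction hypothesis to $\phi_0$ with parameters
$(r,t)$. If $\phi_0=0$, then $E^{(t)}\phi_1=0$, which forces $t\ge1$.
Apply it to $\phi_1$ with parameters $(r-1,t-1)$. If both are nonzero,
apply it to $\phi_1$ with $(r-1,t)$ and to $\phi_0$ with $(r,t+1)$. Each
then has at least $2^{r-t-1}$ nonzero coefficients.
\end{proof}

\begin{prop}\label{prop:cube}
If an unbalanced partition $\lambda$ of $n$ has $r$ corners of the same
color, then at least $2^{r-1}$ partitions of $n$ are unbalanced.
\end{prop}
\begin{proof}
Let $i$ be that color. We may take $r$ to be the number of all corners of
color $i$. Let $\kappa$ be the partition of $\tau$, that is, $\emptyset$
or $(1)$, and let $\psi=B^m\kappa$. The coefficient of $\nu$ in $\psi$ is
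$$\sum_D(-q^{-1})^{ov(D)+ev(D)},$$
summed over the SDTs of shape $\nu/\kappa$. At $q=\sqrt{-1}$ each summand
equals $q^{ov(D)-ev(D)}(-1)^{ev(D)}$. Since $ov(D)-ev(D)$ depends only on
the shape, Eq.~\eqref{eq:dom} shows that the coefficient becomes a fourth
root of unity times $I_{\nu/\kappa}=I_\nu$.

By Theorem~\ref{thm:kms} we have $E_i^j\psi=B^mE_i^j\kappa=0$ for $j\ge2$.
Let $\phi$ be the part of $\psi$ on the $i$-cube of $\lambda$. It is a
combination of $r$-subsets, and $E^{(j)}\phi=0$ for $j\ge2$. These are
identities between Laurent polynomials in $q$, so they hold at
$q=\sqrt{-1}$. At that value $\phi\ne0$, because $I_\lambda\ne0$. Now apply
Lemma~\ref{lem:fp} with $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Apply Lemma~\ref{lem:corners} with $N=n/100$, and then
Lemma~\ref{lem:extend}. We obtain an unbalanced partition of $n$ with at
least $(\sqrt n/10-1)/22$ corners. At least half of them have the same
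color. By Proposition~\ref{prop:cube}, the number of unbalanced partitions
of $n$ is at least $2^{(\sqrt n/10-1)/44-1}$. This exceeds
$2^{\sqrt n/500}$ for large $n$.
\end{proof}

\end{document}
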